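\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Kr}{K_{r+1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Graphs with no large cliques]{A short proof that almost all graphs with no large cliques are $r$-partite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh proved that almost every $\Kr$-free graph on $n$ vertices is $r$-partite whenever $r \le (\log n)^{1/4}$. We give a short, self-contained proof of this theorem, valid for $r$ up to order $\sqrt{\log n/\log\log n}$. The proof uses a greedy deletion procedure in place of the hypergraph container theorem, followed by F\"uredi's stability argument and a union bound.
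\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every $r$-partite graph is $\Kr$-free, and it has long been known that these examples account for nearly all $\Kr$-free graphs. This was shown for $r = 2$ by Erd\H{o}s, Kleitman and Rothschild~\cite{EKR}, and for each fixed $r$ by Kolaitis, Pr\"omel and Rothschild~\cite{KPR}. Following an enumeration result of Mousset, Nenadov and Steger~\cite{MNS}, it was extended to growing $r$ by Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh~\cite{BBCLMS}, who proved the following.\footnote{Graphs are labelled, and $\log$ denotes the natural logarithm.}

\begin{theorem}\label{thm:main}
If $r = r(n) \in \N_0$ and $r \le (\log n)^{1/4}$, then the proportion of $n$-vertex $\Kr$-free graphs that are $r$-partite tends to $1$ as $n \to \infty$.
\end{theorem}

The proof in~\cite{BBCLMS} uses the hypergraph container theorem~\cite{BMS,ST}, a nearly sharp supersaturation theorem, an embedding lemma, and the switching method of Balogh, Bollob\'as and Simonovits~\cite{BBS1,BBS2}. Balogh and Samotij~\cite{BS} later reached $r \le \log n/(121\log\log n)$ by proving a stronger container lemma and combining it with the same supersaturation theorem.

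In this paper we prove Theorem~\ref{thm:main} from first principles, in the following quantitative form.

\begin{theorem}\label{thm:quant}
There is an absolute constant $n_0$ such that the following holds. If $r \ge 2$ and $n \ge \max\{n_0, r^{500r^2}\}$, then the proportion of $n$-vertex $\Kr$-free graphs that are not $r$-partite is at most $e^{-n/(20r)}$.
\end{theorem}

For large $n$ this applies whenever $2 \le r \le \frac{1}{20}\sqrt{\log n/\log\log n}$. The range is thus wider than that of~\cite{BBCLMS}, though narrower than that of~\cite{BS}.

Our main tool is the next theorem. We identify a graph with its edge set, and an \emph{ordered $k$-clique} is a sequence of $k$ pairwise adjacent vertices.

\begin{theorem}\label{thm:cont}
Let $r \ge 2$, $0 < \gamma \le 1/2$ and $n \ge \gamma^{-3r^2}$. There is a family $\C$ of at most $4^{n^{3/2}}$ graphs on $[n]$ such that every graph $G$ on $[n]$ has a \emph{container} $C \in \C$ with these properties:
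\begin{enumerate}
\item[$(a)$] $e(G \setminus C) \le \gamma n^2$;
\item[$(b)$] if $W \subset [n]$, $1 \le k \le r+1$ and $G[W]$ is $K_k$-free, then $C[W]$ has at most $(\gamma n)^k$ ordered $k$-cliques.
\end{enumerate}
\end{theorem}

Two features of this statement shorten the argument. First, $C$ is allowed to miss a few edges of $G$, so it can be built by greedily discarding pairs of vertex sets between which $G$ is sparse. Second, $(b)$ holds for all sets $W$ at once. Taking $W = [n]$ shows that the container of a typical $\Kr$-free graph is close to a complete $r$-partite graph. Taking $W = N(v)$ and $W = N(u) \cap N(v)$ then controls every individual vertex and edge of $G$. After that a union bound finishes the proof, with no need for a separate embedding lemma, optimal partitions or switching.

The ingredients have well-known sources. The greedy procedure is a one-sided variant of the cut decomposition of Frieze and Kannan~\cite{FK}, and $(b)$ is proved by the usual edge-by-edge proof of the counting lemma (see~\cite{LS}). Counting $H$-free graphs by regularity goes back to Erd\H{o}s, Frankl and R\"odl~\cite{EFR}, and was phrased in terms of approximate containers by Balogh and Wagner~\cite{BW}. Cut decompositions serve a related purpose in large deviations~\cite{CDP}. Our stability lemma is F\"uredi's analysis~\cite{Furedi} of Erd\H{o}s's degree majorization, with a few vertices set aside; a finer adaptation of the same argument gives the supersaturation theorem of~\cite{BBCLMS}. Finally, fixing a partition and exploiting a matching of interior edges is an idea used in~\cite{BMSW,BS}, and confining attention to one part follows~\cite{BBCLMS}.

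Theorem~\ref{thm:cont} is proved in Section~\ref{sec:cont} and the stability lemma in Section~\ref{sec:stab}. In Section~\ref{sec:good} we find a good partition of almost every $\Kr$-free graph, and in Section~\ref{sec:proof} we count the graphs that have one.

\section{An approximate container theorem}\label{sec:cont}

For a graph $H$ and vertex sets $A$ and $B$, which may overlap, let $e_H(A,B)$ be the number of pairs $(a,b) \in A \times B$ with $ab \in H$.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Given $G$, start with $C = K_n$. As long as there are sets $A,B \subset [n]$ violating
\begin{equation}\label{eq:cut}
e_C(A,B) \, \le \, \gamma^{-1} e_{G \cap C}(A,B) + n^{3/2},
\end{equation}
choose such a pair and delete from $C$ every edge $ab$ with $a \in A$ and $b \in B$.

Suppose that a step deletes $d$ edges. Just before that step we have $e_C(A,B) \le 2d$. Since~\eqref{eq:cut} fails, $d > n^{3/2}/2$, and at most $e_{G \cap C}(A,B) \le 2\gamma d$ of the deleted edges lie in $G$. At most $n^2/2$ edges are deleted in total, so the procedure stops within $\sqrt{n}$ steps and the final graph $C$ satisfies~$(a)$. Moreover, $C$ is determined by a list of $\lfloor \sqrt{n} \rfloor$ pairs $(A,B)$, padded with empty sets if necessary. Hence the family $\C$ of all possible outputs has size at most $4^{n^{3/2}}$.

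We now prove~$(b)$, using that the final $C$ satisfies~\eqref{eq:cut} for all $A$ and $B$. If $k = 1$ then $W$ is empty, so let $k \ge 2$. List the pairs in $[k]$ as $p_1,\ldots,p_m$, where $m = \binom{k}{2}$. For $0 \le s \le m$, let $N_s$ count the ordered $k$-cliques $(x_1,\ldots,x_k)$ of $C[W]$ such that $x_ix_j \in G$ whenever $\{i,j\} \in \{p_1,\ldots,p_s\}$. We wish to bound $N_0$, and we know that $N_m = 0$. We claim that
\begin{equation}\label{eq:step}
N_{s-1} \, \le \, \gamma^{-1} N_s + n^{k-1/2} \qquad \text{for } 1 \le s \le m.
\end{equation}
Indeed, let $p_s = \{i,j\}$, and fix the $k-2$ vertices other than $x_i$ and $x_j$, subject to the conditions that involve only them. Apart from the condition on the pair $x_ix_j$, the remaining conditions are the same for $N_{s-1}$ and $N_s$, and they say that $x_i \in A$ and $x_j \in B$ for certain sets $A,B \subset W$. So this choice contributes $e_C(A,B)$ to $N_{s-1}$ and $e_{G \cap C}(A,B)$ to $N_s$. Summing~\eqref{eq:cut} over the at most $n^{k-2}$ choices gives~\eqref{eq:step}.

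Iterating~\eqref{eq:step}, we obtain
$$N_0 \, \le \, \big(1 + \gamma^{-1} + \cdots + \gamma^{-(m-1)}\big) n^{k-1/2} \, \le \, \gamma^{-m} n^{k-1/2} \, \le \, (\gamma n)^k,$$
where the last step holds because $m + k \le \binom{r+2}{2} \le 3r^2/2$ and $n^{-1/2} \le \gamma^{3r^2/2}$.
\end{proof}

\section{A stability lemma for graphs with few cliques}\label{sec:stab}

An \emph{$r$-partition} is an ordered partition $\U = (U_1,\ldots,U_r)$ of a vertex set, with empty parts allowed. We write $K_\U$ for the complete $r$-partite graph with these parts.

\begin{lemma}\label{lem:stab}
Let $r \in \N$ and $0 < t \le n$. If a graph $C$ has at most $n$ vertices and at most $t^{r+1}$ ordered $(r+1)$-cliques, then some $r$-partition $\U$ of $V(C)$ satisfies
$$e(C) + e(C \setminus K_\U) \, \le \, e(K_\U) + rtn.$$
\end{lemma}

\begin{proof}
We use induction on $r$. For $r = 1$ the left-hand side is $2e(C) \le t^2 \le tn$.

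For $r \ge 2$, let $B \subset V(C)$ be a largest set spanning at most $t^r$ ordered $r$-cliques, and put $A = V(C) \setminus B$. By maximality, a vertex of degree greater than $|B|$ is the first vertex of more than $t^r$ ordered $(r+1)$-cliques. There are therefore at most $t$ such vertices, and so
$$2e(C[A]) + e_C(A,B) \, = \, \sum_{v \in A} d_C(v) \, \le \, |A||B| + tn.$$
By induction, there is an $(r-1)$-partition $\U'$ of $B$ with
$$e(C[B]) + e(C[B] \setminus K_{\U'}) \, \le \, e(K_{\U'}) + (r-1)tn.$$
Let $\U$ consist of $\U'$ together with the part $A$, and add the two inequalities.
\end{proof}

\section{A good partition of a typical $\Kr$-free graph}\label{sec:good}

From now on $r \ge 2$ and $n \ge r^{500r^2}$, and $n$ is sufficiently large. In particular $r \le \sqrt{\log n}$, which makes all of our estimates uniform in $r$. Set
$$\alpha = r^{-20}, \qquad \gamma = \alpha^8 \qquad \text{and} \qquad T = \Big(1 - \frac{1}{r}\Big)\frac{n^2}{2}.$$
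Since $\gamma^{-3r^2} = r^{480r^2} \le n$, Theorem~\ref{thm:cont} applies, and we fix a container for each graph on~$[n]$. Let $P$ be the number of $r$-partite graphs on $[n]$.

We will use the standard bound on binomial sums in the following form: if $0 < x \le 1$, then the number of subsets of size at most $xN$ in a set of size at most $N$ is at most
\begin{equation}\label{eq:binom}
(e/x)^{xN} \, \le \, e^{2\sqrt{x}\,N}.
\end{equation}

\begin{lemma}\label{lem:small}
At most $e^{-n}P$ graphs on $[n]$ have a container with fewer than $T - \alpha^3n^2$ edges.
\end{lemma}

\begin{proof}
Choose $C$, then $G \cap C$, and then $G \setminus C$. By property~$(a)$ and~\eqref{eq:binom}, the number of choices is at most
$$4^{n^{3/2}} \cdot 2^{T - \alpha^3n^2} \cdot e^{2\alpha^4n^2} \, \le \, 2^{T - \alpha^3n^2/2}.$$
On the other hand, a random $r$-partition $\U$ has $\mathbb{E}\, e(K_\U) = (1-1/r)\binom{n}{2} \ge T - n/2$, so $P \ge 2^{T-n/2}$. The lemma follows, as $\alpha^3 \ge (\log n)^{-30}$.
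\end{proof}

We will show that every other $\Kr$-free graph has a partition of the following kind. Below, $N(v)$ always denotes the neighbourhood of $v$ in $G$.

\begin{defn}[Good partitions]
An $r$-partition $\V = (V_1,\ldots,V_r)$ of $[n]$ is \emph{balanced} if every part has size at least $n/(2r)$. It is \emph{good} for $G$ if it is balanced and, for each $i \in [r]$,
\begin{enumerate}
\item[$(i)$] every $v \in V_i$ satisfies $|N(v) \cap V_i| \le 2\alpha n$, and
\item[$(ii)$] for every edge $uv$ of $G[V_i]$ there is $j \ne i$ with $|N(u) \cap N(v) \cap V_j| \le 2\alpha n$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:good}
If $G$ is $\Kr$-free and its container $C$ has at least $T - \alpha^3n^2$ edges, then $G$ has a good partition.
\end{lemma}

\begin{proof}
By property~$(b)$ with $W = [n]$, we may apply Lemma~\ref{lem:stab} to $C$ with $t = \gamma n$. Let $\U$ be the resulting partition, and write $K = K_\U$. Since $e(K) = T - \frac{1}{2}\sum_i (|U_i| - n/r)^2$, the lemma gives
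$$e(C \setminus K) + \frac{1}{2}\sum_{i=1}^r \Big(|U_i| - \frac{n}{r}\Big)^2 \, \le \, T - e(C) + r\gamma n^2 \, \le \, 2\alpha^3n^2.$$
It follows that $|U_i| \ge n/r - \alpha n$ for each $i$. Using $e(K) \le T$ and property~$(a)$, it also follows that
\begin{align}
e(K \setminus C) \, &= \, e(K) - e(C) + e(C \setminus K) \, \le \, 3\alpha^3n^2, \label{eq:missing}\\
e(G \setminus K) \, &\le \, e(G \setminus C) + e(C \setminus K) \, \le \, 3\alpha^3n^2. \label{eq:interior}
\end{align}

\smallskip
\noindent\textbf{Claim.} If $1 \le k \le r$ and $G[W]$ is $K_k$-free, then $|W \cap U_i| > \alpha n$ for at most $k-1$ values of $i$.
\smallskip

Suppose that there are $k$ such values, and pick one vertex from each of the $k$ sets $W \cap U_i$, uniformly and independently. The two ends of a given edge of $K \setminus C$ are both picked with probability at most $(\alpha n)^{-2}$. By~\eqref{eq:missing}, the chosen vertices therefore form a clique of $C$ with probability at least $1 - 3\alpha \ge 1/2$. Thus $C[W]$ has at least $(\alpha n)^k/2 > (\gamma n)^k$ ordered $k$-cliques. This contradicts~$(b)$, and proves the claim.

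Let $X$ be the set of vertices that have more than $\alpha n$ neighbours in their own part of~$\U$. By~\eqref{eq:interior}, we have $|X| \le 6\alpha^2 n \le \alpha n$. For each vertex $v$, the graph $G[N(v)]$ is $K_r$-free, so the claim provides an index $i$ with $|N(v) \cap U_i| \le \alpha n$. Move each $v \in X$ to the part with such an index, and call the new partition $\V$.

For each $i$, the sets $V_i$ and $U_i$ agree outside $X$, and every $v \in V_i$ has at most $\alpha n$ neighbours in $U_i$. Hence $|V_i| \ge n/r - 2\alpha n \ge n/(2r)$, and $(i)$ holds. Finally, let $uv$ be an edge of $G[V_i]$. The set $W = N(u) \cap N(v)$ spans no $K_{r-1}$ in $G$, so by the claim there is $j \ne i$ with $|W \cap U_j| \le \alpha n$. Then $|W \cap V_j| \le 2\alpha n$, which is~$(ii)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to count the graphs that have a good partition but are not $r$-partite. We first do so for a fixed partition.

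\begin{lemma}\label{lem:count}
Let $\V$ be a balanced partition. The number of graphs $G \not\subset K_\V$ for which $\V$ is good is at most $e^{-n/(10r)} \cdot 2^{e(K_\V)}$.
\end{lemma}

\begin{proof}
Let $S$ be the number of subsets of $[n]$ of size at most $2\alpha n$, so that $S \le \exp(3r^{-10}n)$ by~\eqref{eq:binom}. We first choose the graph $H = G \setminus K_\V$ of interior edges. Let $m \ge 1$ be the largest size of a matching of $H$ that lies within a single part. Taking a maximal matching in each part, we find at most $2rm$ vertices that together meet every edge of $H$. These vertices and their neighbourhoods in $H$ determine $H$. So, by~$(i)$, there are at most $(nS)^{2rm}$ choices for $H$ with a given value of $m$.

Now fix $H$ and a matching $M \subset H$ of size $m$ within some part $V_i$, and let $G \cap K_\V$ be a uniformly random subgraph of $K_\V$. For $uv \in M$ and $j \ne i$, each vertex of $V_j$ lies in $N(u) \cap N(v)$ independently with probability $1/4$. Hence $N(u) \cap N(v) \cap V_j$ equals any given set with probability at most $(3/4)^{|V_j|} \le e^{-n/(7r)}$, and so $uv$ satisfies~$(ii)$ with probability at most $rSe^{-n/(7r)}$. This event depends only on the edges between $\{u,v\}$ and $[n] \setminus V_i$, so the $m$ events are independent.

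The number of graphs is therefore at most
$$2^{e(K_\V)} \sum_{m \ge 1} \theta^m, \qquad \text{where} \qquad \theta = (nS)^{2r} \cdot rSe^{-n/(7r)}.$$
Since $r \ge 2$, we have $S^{2r+1} \le \exp(9r^{-9}n) \le e^{n/(28r)}$. Thus $\theta \le rn^{2r}e^{-3n/(28r)} \le \frac{1}{2}e^{-n/(10r)}$, and the sum is at most $2\theta \le e^{-n/(10r)}$.
\end{proof}

To sum over partitions, we use the familiar fact that a typical subgraph of $K_\V$ nearly determines $\V$. Set $q = \lceil 3\log_2 n \rceil$.

\begin{lemma}\label{lem:sum}
We have $\sum_\V 2^{e(K_\V)} \le 2n^{rq}P$, where the sum is over all balanced partitions.
\end{lemma}

\begin{proof}
For each balanced $\V$, fix sets $Q_i \subset V_i$ of size $q$. In a uniformly random subgraph of $K_\V$, a given vertex outside $V_i$ has no neighbour in $Q_i$ with probability $2^{-q}$. As $rn2^{-q} \le 1/2$, at least half of the subgraphs of $K_\V$ have the property that, for every $i$, the set of vertices with no neighbour in $Q_i$ is exactly $V_i$. Such a subgraph and the sets $Q_1,\ldots,Q_r$ together determine $\V$. There are at most $P$ choices for the subgraph and at most $n^{rq}$ for the sets, so the lemma follows.
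\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:quant}]
Let $G$ be a $\Kr$-free graph on $[n]$ that is not $r$-partite. By Lemma~\ref{lem:good}, either $G$ is counted in Lemma~\ref{lem:small}, or it has a good partition $\V$, and then $G \not\subset K_\V$. By Lemmas~\ref{lem:count} and~\ref{lem:sum}, the number of such graphs is at most
$$\Big(e^{-n} + 2n^{rq}e^{-n/(10r)}\Big) P \, \le \, e^{-n/(20r)}P.$$
There are at least $P$ graphs on $[n]$ that are $\Kr$-free, so this proves Theorem~\ref{thm:quant}.

For Theorem~\ref{thm:main}, note that when $r \le 1$ every $\Kr$-free graph is $r$-partite. If $2 \le r \le (\log n)^{1/4}$ and $n$ is large, then $500r^2\log r \le \log n$, so Theorem~\ref{thm:quant} applies, and its bound $e^{-n/(20r)}$ tends to zero.
\end{proof}

\end{document}
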